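\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[centertableaux]{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defin}[1]{\emph{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\stat}{des^+}
\DeclareMathOperator{\mob}{mob}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\BST}{\mathrm{BST}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

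\title[Descent sets for border strip tableaux]{A refinement of the Murnaghan--Nakayama rule by descent sets, for all shapes and cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xi$ be a primitive $k$-th root of unity. For partitions with empty $k$-core, Pfannerer showed that weighting standard Young tableaux by $\xi^{\maj}$ turns their number of descents into a statistic on border strip tableaux with strips of size $k$.

We show that the whole descent set of a border strip tableau can be obtained in this way: one keeps every $k$-th descent of the standard Young tableau, divides by $k$ and rounds up. We also remove the hypothesis on the core. The identity for descent sets extends to all skew shapes and all cycle types, where it records the descents between strips of equal size; the other descents cannot be recorded. As an application, we determine exactly when the cyclic sieving theorem of Alexandersson, Pfannerer, Rubey and Uhlin for a partition can be refined by the number of descents.
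\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, write $\SYT(\lambda)$ for its set of standard Young tableaux, drawn in English notation. The \defin{descent set} $\DES(T)$ of such a tableau consists of the entries $i$ whose successor $i+1$ lies in a lower row, and the sum of these entries is the \defin{major index} $\maj(T)$. We are concerned with the polynomial
\[
f^\lambda(q,t)\coloneqq\sum_{T\in\SYT(\lambda)}q^{\maj(T)}t^{|\DES(T)|}
\]
and its refinements, evaluated at a primitive $k$-th root of unity $q=\xi$.

If $k\mid n$, then $f^\lambda(\xi,1)$ is the character value $\chi^\lambda(k^{n/k})$, by a theorem of T.~Springer~\cite{Springer}. The Murnaghan--Nakayama rule expresses this value as a signed count of the set $\BST(\lambda,k)$ of border strip tableaux with strips of size $k$, and all terms have the same sign $\epsilon_{\lambda,k}$, see G.~James and A.~Kerber~\cite[Chapter 2.7]{JK}. S.~Pfannerer~\cite{Pfannerer} defined a descent set $\DES(B)$ for border strip tableaux, put $\stat(B)=k|\DES(B)|+\height(B^1)$, where $\height(B^1)$ is the height of the first strip, and proved that
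\begin{equation}\label{eq:Pf}
f^\lambda(\xi,t)=\epsilon_{\lambda,k}\sum_{B\in\BST(\lambda,k)}t^{\stat(B)}
\end{equation}
whenever $\lambda$ has empty $k$-core. As he noted, $\DES(B)$ corresponds to the descent set in the quasisymmetric expansion of LLT polynomials given by J.~Haglund, M.~Haiman and N.~Loehr~\cite{HHL}.

Equation~\eqref{eq:Pf} involves only the cardinality of $\DES(B)$. We show that the set itself can be read off from standard Young tableaux. For a set $S=\{s_1>s_2>\cdots\}$ of positive integers let
\[
\Phi_k(S)\coloneqq\{\lceil s_k/k\rceil,\ \lceil s_{2k}/k\rceil,\ \lceil s_{3k}/k\rceil,\ \dots\}.
\]
If $\lambda$ has empty $k$-core, then for every set $D$ we have
\begin{equation}\label{eq:intro}
\sum_{\substack{T\in\SYT(\lambda)\\ \Phi_k(\DES(T))=D}}\xi^{\maj(T)}t^{|\DES(T)|}
=\epsilon_{\lambda,k}\sum_{\substack{B\in\BST(\lambda,k)\\ \DES(B)=D}}t^{\stat(B)}.
\end{equation}
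Summing over $D$ gives~\eqref{eq:Pf}. Our first main result, Theorem~\ref{thm:main}, is a version of~\eqref{eq:intro} for \emph{every} partition and \emph{every} root of unity. A non-empty core, for which no interpretation was given in~\cite{Pfannerer}, contributes an explicit factor that depends only on the core and on the first strip.

Our second main result, Theorem~\ref{thm:types}, extends the case $t=1$ of~\eqref{eq:intro} to the full Murnaghan--Nakayama rule, that is, to every skew shape and every cycle type. The weight $\xi^{\maj}$ is then replaced by the one in J.~Stembridge's description~\cite{Stembridge} of the eigenvalues of an arbitrary permutation. Proposition~\ref{prop:limits} shows that the two most natural further strengthenings are false.

The motivation given in~\cite{Pfannerer} was to refine a theorem of P.~Alexandersson, S.~Pfannerer, M.~Rubey and J.~Uhlin~\cite{APRU}: there is an action of $\ZZ/n\ZZ$ on $\SYT(\lambda)^2$ which, together with $f^\lambda(q,1)^2$, exhibits the cyclic sieving phenomenon of V.~Reiner, D.~Stanton and D.~White~\cite{RSW}. (An extension in a different direction, to signed tableaux, is given in~\cite{Super}.) Theorem~\ref{thm:csp} decides, for every $\lambda$ and every subgroup of $\ZZ/n\ZZ$, whether this can be refined by the number of descents. For the whole group it can be done only for hooks. Like the actions in~\cite{APRU}, ours are not explicit.

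The evaluations of Schur functions that we need are essentially known. They go back to D.~Littlewood~\cite[Chapter VII]{Littlewood}, and N.~Kumari~\cite{Kumari} has given a factorisation for arbitrary cores that extends the one used in~\cite{Pfannerer}. As in~\cite{Pfannerer}, we pass between standard and semistandard objects by R.~Stanley's method of $P$-partitions~\cite{Stanley72}. The new ingredients are the map $\Phi_k$ and Lemma~\ref{lem:key}, which keeps track of the positions of descents along the way.

Section~\ref{sec:def} contains the definitions and the statements of the main theorems. Their proof has three steps: we describe descents on the abacus in Section~\ref{sec:abacus}, evaluate Schur functions in Section~\ref{sec:schur}, and sum one series in two ways in Section~\ref{sec:sum}. Section~\ref{sec:csp} treats cyclic sieving.

\section{Definitions and main theorems}\label{sec:def}

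Our general references are~\cite{Macdonald} and~\cite{EC2}. We put $[n]=\{1,\dots,n\}$ and $(t;q)_{n+1}=(1-t)(1-tq)\cdots(1-tq^n)$. For a finite set $S$ of integers, $\Sigma(S)$ is the sum of its elements and $S-a=\{s-a:s\in S\}$. The number of rows of a partition $\lambda$ is $\ell(\lambda)$. A cell $x$ has hook length $h(x)$ and content $c(x)$, the latter being its column index minus its row index. Rows are numbered $1,2,\dots$ from the top.

A \defin{border strip} is a non-empty connected skew shape without a $2\times2$ square. Its \defin{height} is one less than its number of rows, and its \defin{tail} is the leftmost cell of its lowest row.

\begin{definition}
Let $\rho=(\rho_1,\dots,\rho_w)$ be a composition. A \defin{border strip tableau} $B$ of shape $\lambda/\mu$ and type $\rho$ is a flag of partitions $\mu=\sigma^0\subset\sigma^1\subset\dots\subset\sigma^w=\lambda$ in which $B^i=\sigma^i/\sigma^{i-1}$ is a border strip of size $\rho_i$. We write $|B|=w$, and $\height(B)$ for the sum of the heights of the strips.

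Following~\cite{Pfannerer}, we call $i$ a \defin{descent} of $B$ if the tail of $B^{i+1}$ is in a strictly lower row than the tail of $B^i$. The set of descents is $\DES(B)$, and $\maj(B)\coloneqq\Sigma(\DES(B))$.
\end{definition}

These tableaux form the set $\BST(\lambda/\mu,\rho)$. The tableaux of shape $\lambda/\mu$ all of whose strips have size $k$ form the set $\BST(\lambda/\mu,k)$, so that $\BST(\lambda/\mu,1)=\SYT(\lambda/\mu)$. The sign $(-1)^{\height(B)}$ is constant on $\BST(\lambda/\mu,k)$, see Lemma~\ref{lem:abacus}, and if this set is not empty we denote the sign by $\epsilon_{\lambda/\mu,k}$. The \defin{$k$-core} of $\lambda$ is the partition that remains after removing as many border strips of size $k$ as possible.

\begin{definition}
The \defin{depth} $\dep(B)$ of $B\in\BST(\lambda/\mu,k)$ is one less than the row index of the tail of $B^1$. The tableau without strips has depth $0$. We put
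\[
\stat(B)\coloneqq k\cdot|\DES(B)|+\dep(B).
\]
\end{definition}

For $\mu=\emptyset$ we have $\dep(B)=\height(B^1)\le k-1$, so this extends the statistic in~\eqref{eq:Pf}. We come to the central definition.

\begin{definition}
Let $S$ be a finite set of integers, and let $s_1>s_2>\dots>s_m$ be its \emph{positive} elements. The \defin{$k$-contraction} of $S$ is
\[
\Phi_k(S)\coloneqq\{\lceil s_{kp}/k\rceil:1\le p\le\lfloor m/k\rfloor\}.
\]
\end{definition}

For instance, $\Phi_3(\{11,10,8,7,4,2,1\})=\{\lceil8/3\rceil,\lceil2/3\rceil\}=\{3,1\}$. Since $s_{kp}-s_{k(p+1)}\ge k$, the numbers $\lceil s_{kp}/k\rceil$ decrease strictly. It follows that
\begin{equation}\label{eq:Phi}
|\Phi_k(S)|=\lfloor m/k\rfloor\qquad\text{and}\qquad\Phi_j(\Phi_k(S))=\Phi_{jk}(S).
\end{equation}
Moreover, $\Phi_k$ sends subsets of $[kw-1]$ to subsets of $[w-1]$.

Next we describe the contribution of the core. Let $\xi$ be a primitive $k$-th root of unity and let $\kappa$ be a $k$-core of size $a$. No hook length of $\kappa$ is divisible by $k$, so the hook-content formula~\cite[Theorem 7.21.2]{EC2} gives, for $m\ge0$,
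\begin{equation}\label{eq:v}
v_\kappa(m)\coloneqq s_\kappa(1,\xi,\dots,\xi^m)=\xi^{\sum_i(i-1)\kappa_i}\prod_{x\in\kappa}\frac{1-\xi^{m+1+c(x)}}{1-\xi^{h(x)}}.
\end{equation}
In particular, $v_\kappa$ has period $k$. For $\delta\ge0$ let
\[
g_{\kappa,\delta}(t)\coloneqq(t;\xi)_{a+1}\sum_{i\ge0}v_\kappa(\delta+i)\,t^i
=\frac{(t;\xi)_{a+1}}{1-t^k}\sum_{i=0}^{k-1}v_\kappa(\delta+i)\,t^i.
\]
This is a polynomial of degree at most $a$, because $v_\kappa(m)$ is a linear combination of $1,\xi^m,\dots,\xi^{am}$. For the empty core we have $g_{\emptyset,\delta}=1$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any partition, let $\xi$ be a primitive $k$-th root of unity, and let $\kappa$ be the $k$-core of $\lambda$. Then, for every set $D$,
\[
\sum_{\substack{T\in\SYT(\lambda)\\ \Phi_k(\DES(T)-|\kappa|)=D}}\xi^{\maj(T)}t^{|\DES(T)|}
=\epsilon_{\lambda/\kappa,k}\sum_{\substack{B\in\BST(\lambda/\kappa,k)\\ \DES(B)=D}}t^{\stat(B)}g_{\kappa,\dep(B)}(t).
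\]
In particular,~\eqref{eq:intro} holds if $\kappa=\emptyset$.
\end{theorem}

We obtain the exact range of validity of~\eqref{eq:Pf}. Call $\lambda$ \defin{$k$-tame} if its $k$-core $\kappa$ is empty or satisfies $\kappa_1+\ell(\kappa)>k$.

\begin{corollary}\label{cor:tame}
With the notation of Theorem~\ref{thm:main}, $f^\lambda(\xi,t)=0$ if and only if $\kappa_1+\ell(\kappa)>k$. Hence~\eqref{eq:Pf}, with an empty sum read as zero, holds if and only if $\lambda$ is $k$-tame. If $k$ divides $|\lambda|$ and $\lambda$ is not $k$-tame, then $f^\lambda(\xi,t)$ is a non-zero polynomial that vanishes at $t=1$.
\end{corollary}

\begin{example}
Let $\lambda=42$ and $k=2$. We group the descent sets of the nine standard Young tableaux by their contraction $D$.
\ytableausetup{boxsize=1.1em}
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{c|c|c|c}
D&\DES(T)&\sum(-1)^{\maj(T)}t^{|\DES(T)|}&B\\\hline
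\emptyset&2,\ 3,\ 4&t-t+t=t&\ytableaushort{1233,12}\\
\{1\}&13,\ 14,\ 15,\ 24,\ 25&t^2-t^2+t^2+t^2-t^2=t^2&\ytableaushort{1133,22}\\
\{2\}&35&t^2&\ytableaushort{1122,33}
\end{array}
\]
In each line, $B$ is the only domino tableau with descent set $D$, and the sum equals $t^{\stat(B)}$. The last two tableaux are not distinguished by~\eqref{eq:Pf}.
\end{example}

\begin{example}
Let $\lambda=222$, so that $f^\lambda(q,t)=q^6t^2+(q^8+q^9+q^{10})t^3+q^{12}t^4$.

For $k=4$ and $\xi=\mathrm i$ the core is $\kappa=11$, and $v_\kappa(0),\dots,v_\kappa(3)$ are $0,\mathrm i,-1,0$. There is one border strip tableau, consisting of a single strip of height $2$ and depth $2$. Theorem~\ref{thm:main} gives
\[
f^\lambda(\mathrm i,t)=t^2\cdot\frac{-1+\mathrm it^3}{1+\mathrm it}=-t^2+\mathrm it^3+t^4.
\]
For $k=6$ we have $\kappa=\lambda$, and $v_\kappa(0),\dots,v_\kappa(5)$ are $0,0,1,-1,0,0$. Therefore $f^\lambda(\xi,t)=(1-t)(t^2-t^3)$. This is the polynomial left unexplained in~\cite{Pfannerer}.
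\end{example}

We turn to arbitrary cycle types. Write a composition $\rho$ of $n$ as a sequence of maximal runs of equal parts, $\rho=(k_1^{w_1},\dots,k_p^{w_p})$, and fix a primitive $k_i$-th root of unity $\xi_i$ for each $i$. Let $n_i=\sum_{j<i}k_jw_j$ and $m_i=\sum_{j<i}w_j$. For $S\subseteq[n-1]$ put $S_i=(S-n_i)\cap[k_iw_i-1]$ and
\[
\omega_\rho(S)\coloneqq\prod_{i=1}^p\xi_i^{\Sigma(S_i)},\qquad
\Phi_\rho(S)\coloneqq\bigcup_{i=1}^p\bigl(\Phi_{k_i}(S_i)+m_i\bigr).
\]
For a border strip tableau $B$ of type $\rho$ let $\DES^=(B)\coloneqq\{i\in\DES(B):\rho_i=\rho_{i+1}\}$.

\begin{theorem}\label{thm:types}
For every skew shape $\lambda/\mu$ with $n$ cells, every composition $\rho$ of $n$ and every set $D$,
\[
\sum_{\substack{T\in\SYT(\lambda/\mu)\\ \Phi_\rho(\DES(T))=D}}\omega_\rho(\DES(T))
=\sum_{\substack{B\in\BST(\lambda/\mu,\rho)\\ \DES^=(B)=D}}(-1)^{\height(B)}.
\]
In particular, if $k\mid n$ and $\xi$ is a primitive $k$-th root of unity, then
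\begin{equation}\label{eq:skew}
\sum_{\substack{T\in\SYT(\lambda/\mu)\\ \Phi_k(\DES(T))=D}}\xi^{\maj(T)}
=\sum_{\substack{B\in\BST(\lambda/\mu,k)\\ \DES(B)=D}}(-1)^{\height(B)}.
\end{equation}
\end{theorem}

After summing over $D$, the right hand side is the Murnaghan--Nakayama rule for $\chi^{\lambda/\mu}(\rho)$, and the left hand side is the character formula that results from~\cite{Stembridge}.

One might hope to keep the variable $t$ for skew shapes, or to replace $\DES^=$ by $\DES$. Neither is possible.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}[(i)]
\item No statistic on border strip tableaux makes the analogue of~\eqref{eq:Pf} true for the border strip $32/1$ and $k=4$.
\item Let $\rho$ be any composition with $\rho_i\ne\rho_{i+1}$. Then the signed number of tableaux in $\BST(\lambda/\mu,\rho)$ with a descent at $i$ is not determined by the multiset of descent sets of $\SYT(\lambda/\mu)$.
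\item Let $\rho=(3,1)$. If $\DES^=$ is replaced by $\DES$, then no map in place of $\Phi_\rho$ makes Theorem~\ref{thm:types} true for all straight shapes.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The descent sets of $\SYT(32/1)$ are $\{1\},\{2\},\{2\},\{3\},\{1,3\}$, so the left hand side is $t^2-2t$. There is only one border strip tableau.

(ii) Consider a shape whose rows have the parts of $\rho$ as their lengths, in any order, with no two rows meeting the same column. Its skew Schur function is $h_\rho$, and this determines the multiset of descent sets by~\cite[Theorem 7.19.7]{EC2}. In a border strip tableau of type $\rho$, every row is a strip. If the rows are sorted by length in one direction, then $i$ is a descent of every such tableau. If they are sorted in the other direction, it is a descent of none.

(iii) Let $\xi=\xi_1$, and let $\mathcal A$ be the family of sets that the map sends to $\emptyset$. For $\lambda=22$, the signed number of border strip tableaux without descents is $-1$, and the descent sets $\{2\},\{1,3\}$ of $\SYT(\lambda)$ have weights $\xi^2,\xi$. This forces $\{1,3\}\in\mathcal A$. For $\lambda=211$ the signed number is $1$, and the descent sets $\{1,2\},\{1,3\},\{2,3\}$ have weights $1,\xi,\xi^2$. This forces $\{1,3\}\notin\mathcal A$.
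\end{proof}

\section{The abacus}\label{sec:abacus}

We recall the abacus from~\cite[Chapter 2.7]{JK}. A partition $\sigma$ with at most $L$ rows is represented by \defin{beads} at the positions $\sigma_i+L-i$, for $1\le i\le L$. The $k$ \defin{runners} are the residue classes modulo $k$ of the non-negative integers.

Adding a border strip of size $k$ within the first $L$ rows amounts to moving a bead from a position $p$ to a vacant position $p+k$. The height of the strip is the number of beads strictly between $p$ and $p+k$. If $p$ is the $j$-th largest occupied position before the move, then the tail of the strip is in row $j$.

The $k$-core is obtained by moving all beads to the smallest possible positions on their runners. It therefore depends only on the number of beads on each runner. In particular, if $e\mid k$, a partition with empty $k$-core has empty $e$-core.

Fix partitions $\tau\subseteq\sigma$, with beads $\gamma_1>\dots>\gamma_L$ and $\beta_1>\dots>\beta_L$ respectively. We call them \defin{matched} if each runner carries equally many beads of both. In this case let $\pi$ be the permutation of $[L]$ for which $\gamma_i$ and $\beta_{\pi(i)}$ lie on the same runner and have the same rank there. We call matched partitions \defin{interlaced} if on each runner the beads $b_1>b_2>\cdots$ of $\sigma$ and $c_1>c_2>\cdots$ of $\tau$ satisfy
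\[
b_1\ge c_1>b_2\ge c_2>\cdots.
\]
Let $\BST_0(\sigma/\tau,k)$ be the set of tableaux in $\BST(\sigma/\tau,k)$ without descents.

\begin{lemma}\label{lem:abacus}
\leavevmode
\begin{enumerate}[(i)]
\item If $B\in\BST(\sigma/\tau,k)$, then $\sigma$ and $\tau$ are matched and $(-1)^{\height(B)}=\sgn(\pi)$.
\item The set $\BST_0(\sigma/\tau,k)$ has one element if $\sigma$ and $\tau$ are interlaced, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Beads stay on their runners, and two beads on one runner never pass each other. So the moves of $B$ take the bead at $\gamma_i$ to $\beta_{\pi(i)}$. A move of height $h$ changes the order of the beads by $h$ adjacent transpositions, which gives the sign.

(ii) Let $p_i$ be the starting position of the $i$-th move of a tableau $B$, and let the tail of $B^i$ be in row $j$. After this move, $p_i$ is vacant and exactly $j$ beads have larger positions. Thus $i\notin\DES(B)$ if and only if $p_i<p_{i+1}$. The multiset of starting positions is determined by $\sigma$ and $\tau$, so there is at most one tableau without descents.

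Suppose that there is one. Clearly $b_i\ge c_i$ on each runner. If $b_{i+1}\ge c_i$, then the bead coming from $c_{i+1}$ makes the move starting at $c_i-k$, and it does so after the move starting at $c_i$ has vacated that position. This is impossible, since the starting positions increase. Conversely, if $\sigma$ and $\tau$ are interlaced, then the paths of the beads are disjoint, so the moves can be made in increasing order of their starting positions.
\end{proof}

\section{Schur functions}\label{sec:schur}

We begin with three evaluations. The first is classical, see~\cite{DLT,LLT}. For the other two, compare~\cite[Chapter VII]{Littlewood} and~\cite{Kumari}. We include proofs, since we need the roots in an arbitrary order and the answers in terms of descents.

\begin{lemma}\label{lem:eval}
Let $z_0,\dots,z_{k-1}$ be the $k$-th roots of a complex number $u\ne0$, in any order. Let $\tau\subseteq\sigma$ be partitions, let $\kappa$ be the $k$-core of $\sigma$, and let $0\le r<k$. Then
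\begin{align}
s_{\sigma/\tau}(z_0,\dots,z_{k-1})&=\sum_{B\in\BST_0(\sigma/\tau,k)}(-1)^{\height(B)}u^{|B|},\label{eq:full}\\
s_\sigma(z_0,\dots,z_r)&=s_\kappa(z_0,\dots,z_r)\sum_{\substack{B\in\BST_0(\sigma/\kappa,k)\\ \dep(B)\le r}}(-1)^{\height(B)}u^{|B|},\label{eq:partial}\\
s_\kappa(z_0,\dots,z_r)&=0\qquad\text{if }\kappa_1+\ell(\kappa)>k.\label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
The Jacobi--Trudi identity reads $s_{\sigma/\tau}=\det(h_{\beta_i-\gamma_j})$. Since $\prod_{j}(1-z_jx)=1-ux^k$, the $(i,j)$ entry specialises to $u^{(\beta_i-\gamma_j)/k}$ if $\beta_i\ge\gamma_j$ and both lie on one runner, and to zero otherwise. So the determinant vanishes unless $\sigma$ and $\tau$ are matched. If they are, it equals $\sgn(\pi)u^{|\sigma/\tau|/k}$ times a product of determinants, one for each runner, with $(i,j)$ entry $1$ if $b_i\ge c_j$ and $0$ otherwise. Each row of such a matrix has the form $(0,\dots,0,1,\dots,1)$, and the number of zeros weakly increases down the rows. Its determinant is thus $1$ if row $i$ has $i-1$ zeros for all $i$, and $0$ otherwise. This condition is interlacing, so Lemma~\ref{lem:abacus} gives~\eqref{eq:full}.

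For~\eqref{eq:partial}, suppose first that $\ell(\sigma)>r+1$, so that the left hand side vanishes. If there is a tableau in the sum, all of its strips lie in the first $r+1$ rows. Then $\ell(\kappa)>r+1$, and the right hand side vanishes as well.

Now let $\ell(\sigma)\le r+1$. The condition on the depth holds automatically. We use $L=r+1$ beads and the formula
\[
s_\sigma(z_0,\dots,z_r)=\det\bigl(z_j^{\beta_i}\bigr)\Big/\prod_{0\le i<j\le r}(z_i-z_j).
\]
A move of height $h$ multiplies one row of the determinant by $u$ and carries it past $h$ other rows. Hence $s_\sigma(z_0,\dots,z_r)=(-1)^{\height(B)}u^{|B|}s_\kappa(z_0,\dots,z_r)$ for any $B\in\BST(\sigma/\kappa,k)$. If two beads share a runner, two rows are proportional and both Schur polynomials vanish. Otherwise $\sigma$ and $\kappa$ are interlaced, and the sum in~\eqref{eq:partial} has exactly one term.

Finally, if $s_\kappa(z_0,\dots,z_r)\ne0$, then $\ell(\kappa)\le r+1$ and the $r+1$ beads of $\kappa$ lie on different runners. As $\kappa$ is a core, the largest of them satisfies $\kappa_1+r\le k-1$. This proves~\eqref{eq:large}.
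\end{proof}

An \defin{$m$-chain} of $\lambda/\mu$ is a sequence of partitions
\[
\nu=(\lambda=\nu^0\supseteq\nu^1\supseteq\dots\supseteq\nu^{m+1}=\mu)
\]
in which every $\nu^i/\nu^{i+1}$ is a possibly empty horizontal strip. Its \defin{weight} is $z^\nu\coloneqq\prod_{i=0}^mz_i^{|\nu^i/\nu^{i+1}|}$. Chains encode semistandard tableaux, and Schur functions are symmetric, so the weights of all $m$-chains add up to $s_{\lambda/\mu}(z_0,\dots,z_m)$.

We evaluate this sum while remembering the size of every $k$-th partition. Let $W_\ell(w,S)$ be the set of integer sequences $d=(d_1,\dots,d_\ell)$ with $w\ge d_1\ge\dots\ge d_\ell\ge0$ in which every element of $S$ occurs, and write $|d|=d_1+\dots+d_\ell$. Put
\[
\DES_r(B)\coloneqq\begin{cases}\DES(B)\cup\{0\}&\text{if }\dep(B)>r,\\ \DES(B)&\text{otherwise.}\end{cases}
\]
For $u\ne0$, we say that a sequence $z=(z_0,z_1,\dots)$ is \defin{$(k,u)$-adapted} if, for every $p\ge0$, the numbers $z_{kp},\dots,z_{kp+k-1}$ are the $k$ distinct $k$-th roots of $u^p$.

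\begin{proposition}\label{prop:group}
Let $z$ be $(k,u)$-adapted, let $m=k\ell+r$ with $\ell\ge0$ and $0\le r<k$, and let $\psi$ be any function from $\ZZ^\ell$ to a complex vector space. Put
\[
Z=\sum_\nu z^\nu\,\psi\bigl(|\nu^k/\mu|,|\nu^{2k}/\mu|,\dots,|\nu^{\ell k}/\mu|\bigr),
\]
where the sum is over the $m$-chains of $\lambda/\mu$.
\begin{enumerate}[(i)]
\item If $r=k-1$, then
\[
Z=\sum_{B\in\BST(\lambda/\mu,k)}(-1)^{\height(B)}\sum_{d\in W_\ell(|B|,\DES(B))}u^{|d|}\,\psi(kd_1,\dots,kd_\ell).
\]
\item If $\mu=\emptyset$ and $\lambda$ has $k$-core $\kappa$ of size $a$, then $Z$ equals $s_\kappa(z_{k\ell},\dots,z_m)$ times
\[
\sum_{B\in\BST(\lambda/\kappa,k)}(-1)^{\height(B)}\sum_{d\in W_\ell(|B|,\DES_r(B))}u^{|d|}\,\psi(a+kd_1,\dots,a+kd_\ell).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix the partitions $\sigma^p=\nu^{kp}$ for $0\le p\le\ell$. Summing $z^\nu$ over the remaining partitions gives
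\[
s_{\sigma^\ell/\mu}(z_{k\ell},\dots,z_m)\prod_{p=0}^{\ell-1}s_{\sigma^p/\sigma^{p+1}}(z_{kp},\dots,z_{kp+k-1}).
\]
In case (i) we expand all factors by~\eqref{eq:full}. In case (ii) we expand the first factor by~\eqref{eq:partial} instead, noting that the product of the others vanishes unless $\sigma^\ell$ has $k$-core $\kappa$. In both cases we obtain a sum over sequences of $\ell+1$ tableaux without descents. We join these pieces, starting with the innermost one, to a single tableau $B$, and let $d_p$ be the number of strips of $B$ inside $\sigma^p$.

Conversely, cutting a tableau $B$ at $d_1\ge\dots\ge d_\ell$ gives pieces without descents if and only if every descent of $B$ occurs in $d$. With $d_0=|B|$ and $d_{\ell+1}=0$, the exponent of $u$ is $\sum_{p=0}^\ell p(d_p-d_{p+1})=|d|$. This proves (i).

In case (ii) the innermost piece must also have depth at most $r$. This is no restriction if $\dep(B)\le r$. If $\dep(B)>r$, it says that this piece is empty, or equivalently that $0$ occurs among $d_1,\dots,d_\ell$.
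\end{proof}

For $k=1$, part (i) is the usual standardisation of semistandard tableaux.

\section{The final summation}\label{sec:sum}

Throughout this section $n=a+kw$ with integers $a,w\ge0$. Let $y_1,\dots,y_w$ be indeterminates, and put $y_b=1$ for $b\le0$. We write
\[
y^D\coloneqq\prod_{b\in D}y_b\qquad\text{and}\qquad\Pi\coloneqq\prod_{b=1}^w(1-t^ky_b).
\]
The contraction enters through the following identity of formal power series in $t$.

\begin{lemma}\label{lem:key}
Let $\xi$ be a primitive $k$-th root of unity and let $S\subseteq\{0,\dots,n\}$. Then
\[
\sum_{m\ge0}t^m\sum_{d\in W_m(n,S)}\xi^{|d|}\prod_{p=1}^{\lfloor m/k\rfloor}y_{\lceil(d_{kp}-a)/k\rceil}
=\frac{\xi^{\Sigma(S)}\,t^{|S|}\,y^{\Phi_k(S-a)}}{(t;\xi)_{a+1}\,\Pi}.
\]
\end{lemma}

\begin{proof}
A sequence $d$ on the left hand side lists one copy of $S$ together with an arbitrary finite multiset $M$ on $\{0,\dots,n\}$. The term with $M=\emptyset$ is the numerator on the right hand side.

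Divide $\{0,\dots,n\}$ into the intervals $I_0=\{0,\dots,a\}$ and
\[
I_b=\{a+k(b-1)+1,\dots,a+kb\},\qquad1\le b\le w.
\]
Let $N_b$ be the number of terms of $d$ in $I_b\cup\dots\cup I_w$, with $N_{w+1}=0$. The terms in $I_b$ have the indices $N_{b+1}+1,\dots,N_b$, so for $b\ge1$ the exponent of $y_b$ is
\begin{equation}\label{eq:exponent}
\lfloor N_b/k\rfloor-\lfloor N_{b+1}/k\rfloor.
\end{equation}
Hence the monomial in $y$ depends on $M$ only through the numbers $e_1,\dots,e_w$ of its elements in $I_1,\dots,I_w$.

Fix these numbers and sum over $M$. For $b\ge1$, the interval $I_b$ is a complete system of residues modulo $k$. The part of $M$ in $I_b$ therefore contributes the term of degree $e_b$ of
\[
\prod_{i\in I_b}\frac1{1-t\xi^i}=\frac1{1-t^k}.
\]
So the sum vanishes unless all of $e_1,\dots,e_w$ are divisible by $k$. If they are, then~\eqref{eq:exponent} exceeds its value for $M=\emptyset$ by exactly $e_b/k$. Summing over $e_1,\dots,e_w$ now gives the factor $1/\Pi$. The part of $M$ in $I_0$ is unrestricted and gives the factor $1/(t;\xi)_{a+1}$.
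\end{proof}

For a skew shape $\lambda/\mu$ with $n$ cells and a sequence $z$, consider the series
\[
C(z)\coloneqq\sum_{m\ge0}t^m\sum_{\nu}z^\nu\prod_{p=1}^{\lfloor m/k\rfloor}y_{\lceil(|\nu^{kp}/\mu|-a)/k\rceil},
\]
where $\nu$ runs over the $m$-chains of $\lambda/\mu$. We obtain our theorems by evaluating $C(z)$ with two different strip sizes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\emptyset$, $a=|\kappa|$ and $z_i=\xi^i$. This sequence is $(1,\xi)$-adapted, so Proposition~\ref{prop:group}(i) with strips of size $1$ and Lemma~\ref{lem:key} give
\begin{equation}\label{eq:first}
C(z)=\frac1{(t;\xi)_{a+1}\,\Pi}\sum_{T\in\SYT(\lambda)}\xi^{\maj(T)}t^{|\DES(T)|}y^{\Phi_k(\DES(T)-a)}.
\end{equation}
The sequence is also $(k,1)$-adapted. For $S\subseteq\{0,\dots,w\}$ we have
\[
\sum_{\ell\ge0}t^{k\ell}\sum_{d\in W_\ell(w,S)}y_{d_1}\cdots y_{d_\ell}=\frac{t^{k|S|}y^S}{(1-t^k)\,\Pi},
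\]
so Proposition~\ref{prop:group}(ii) gives
\begin{equation}\label{eq:second}
C(z)=\frac{\epsilon_{\lambda/\kappa,k}}{(1-t^k)\,\Pi}\sum_{B\in\BST(\lambda/\kappa,k)}y^{\DES(B)}\sum_{r=0}^{k-1}v_\kappa(r)\,t^{r+k|\DES_r(B)|}.
\end{equation}

Fix $B$ and let $\delta=\dep(B)$. The exponent of $t$ in the inner sum is $k|\DES(B)|+r'$, where $r'=r+k$ if $r<\delta$ and $r'=r$ otherwise. The partition $\kappa\cup B^1$ has at most $\ell(\kappa)+k$ rows, so $\delta\le\ell(\kappa)+k-1$. If $v_\kappa(r)\ne0$, then $r\ge\ell(\kappa)-1\ge\delta-k$, and hence $r'$ is the representative of $r$ modulo $k$ in $\{\delta,\dots,\delta+k-1\}$. Since $v_\kappa$ has period $k$, the inner sum equals
\[
t^{\stat(B)}\sum_{i=0}^{k-1}v_\kappa(\delta+i)\,t^i.
\]
It remains to multiply~\eqref{eq:first} and~\eqref{eq:second} by $(t;\xi)_{a+1}\Pi$ and to compare the coefficients of $y^D$.
\end{proof}

For Section~\ref{sec:csp} we need more than~\eqref{eq:skew}: the standard Young tableaux may be replaced by border strip tableaux of any strip size dividing $k$.

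\begin{proposition}\label{prop:relative}
Let $\lambda/\mu$ have $n$ cells, let $k=ej$ be a divisor of $n$, and let $\zeta$ be a primitive $j$-th root of unity. Then, for every set $D$, the identity
\[
\sum_{\substack{B\in\BST(\lambda/\mu,e)\\ \Phi_j(\DES(B))=D}}(-1)^{\height(B)}\zeta^{\maj(B)}t^{\stat(B)}
=\sum_{\substack{B\in\BST(\lambda/\mu,k)\\ \DES(B)=D}}(-1)^{\height(B)}t^{\stat(B)}
\]
holds at $t=1$. If $\mu=\emptyset$ and $\lambda$ is $k$-tame, it holds for all $t$.
\end{proposition}

\begin{proof}
Let $a=0$ and put
\[
G_e(t;y)\coloneqq\sum_{B\in\BST(\lambda/\mu,e)}(-1)^{\height(B)}\zeta^{\maj(B)}t^{\stat(B)}y^{\Phi_j(\DES(B))}.
\]
Define $G_k$ in the same way, with $(k,1,1)$ in place of $(e,j,\zeta)$. We have to compare $G_e$ and $G_k$. Choose an $(e,\zeta)$-adapted sequence $z$. The $e$-th roots of $1,\zeta,\dots,\zeta^{j-1}$ are exactly the $k$-th roots of unity, so $z$ is also $(k,1)$-adapted. Every formula that we derive for $C(z)$ therefore holds with $(k,1,1)$ in place of $(e,j,\zeta)$ too.

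We use Proposition~\ref{prop:group} with strips of size $e$. If $m=e\ell+r$ with $0\le r<e$, and $|\nu^{ep}/\mu|=ed_p$ for $1\le p\le\ell$, then the monomial in $y$ attached to $\nu$ in $C(z)$ is $\prod_{p=1}^{\lfloor\ell/j\rfloor}y_{\lceil d_{jp}/j\rceil}$. We can therefore sum over $\ell$ and $d$ by Lemma~\ref{lem:key}, with $(n/e,j,\zeta,t^e)$ in place of $(n,k,\xi,t)$. This substitution does not change $w$ or $\Pi$.

By part (i) of the proposition, the terms of $C(z)$ with $m\equiv-1\pmod e$ add up to
\[
\frac{t^{e-1}}{(1-t^e)\,\Pi}\sum_{B\in\BST(\lambda/\mu,e)}(-1)^{\height(B)}\zeta^{\maj(B)}t^{e|\DES(B)|}y^{\Phi_j(\DES(B))}.
\]
For $s\ge0$, the terms of $t^{es+e-1}/(1-t^e)$ with exponent congruent to $-1$ modulo $k$ add up to $t^{k\lfloor s/j\rfloor+k-1}/(1-t^k)$. Using~\eqref{eq:Phi}, we conclude that the terms of $C(z)$ with $m\equiv-1\pmod k$ add up to
\[
\frac{t^{k-1}}{(1-t^k)\,\Pi}\,G_e(1;t^ky_1,\dots,t^ky_w).
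\]
The same is true with $G_k$, so $G_e(1;y)=G_k(1;y)$.

Now let $\mu=\emptyset$. For $B\in\BST(\lambda,e)$ we have $\dep(B)<e$, and thus
\[
\sum_{r=0}^{e-1}t^{r+e|\DES_r(B)|}=t^{\stat(B)}\,\frac{1-t^e}{1-t}.
\]
Adjoining $0$ to a set changes neither its sum nor its contraction. So part (ii) of the proposition and Lemma~\ref{lem:key} give
\begin{equation}\label{eq:CG}
C(z)=\frac{G_e(t;y)}{(1-t)\,\Pi}\qquad\text{if $\lambda$ has empty $e$-core.}
\end{equation}
If the $k$-core $\kappa$ of $\lambda$ is empty, so is the $e$-core, and~\eqref{eq:CG} for $e$ and for $k$ shows that $G_e=G_k$. If $\kappa_1+\ell(\kappa)>k$, then $G_k$ is an empty sum. Moreover $C(z)=0$, by~\eqref{eq:large} and Proposition~\ref{prop:group}(ii) with strips of size $k$. Hence $G_e=0$ as well, either by~\eqref{eq:CG} or because it is an empty sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Equation~\eqref{eq:skew} is the case $e=t=1$ of Proposition~\ref{prop:relative}. For general $\rho$, cut $T\in\SYT(\lambda/\mu)$ after the entries $n_2,\dots,n_p$. This identifies $T$ with a flag $\mu=\sigma^0\subset\dots\subset\sigma^p=\lambda$, where $|\sigma^i/\sigma^{i-1}|=k_iw_i$, together with tableaux $T_i\in\SYT(\sigma^i/\sigma^{i-1})$. If $S=\DES(T)$, then $\DES(T_i)=S_i$. In the same way, $B\in\BST(\lambda/\mu,\rho)$ is such a flag together with tableaux $B_i\in\BST(\sigma^i/\sigma^{i-1},k_i)$, and $\DES^=(B)=\bigcup_i(\DES(B_i)+m_i)$.

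Both sides of the claim vanish unless $D=\bigcup_i(D_i+m_i)$ with $D_i\subseteq[w_i-1]$. In that case we multiply the identities~\eqref{eq:skew} for the shapes $\sigma^i/\sigma^{i-1}$ and the sets $D_i$, and sum over all flags.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
Put $y_1=\dots=y_w=1$ in~\eqref{eq:first} and~\eqref{eq:second}. In~\eqref{eq:second}, different values of $r$ give exponents in different classes modulo $k$, and terms with the same $r$ have the same coefficient. Hence $f^\lambda(\xi,t)=0$ if and only if $v_\kappa$ vanishes identically. By~\eqref{eq:v}, this means that the contents of $\kappa$ meet every residue class modulo $k$. For $\kappa\ne\emptyset$ the contents fill an interval of $\kappa_1+\ell(\kappa)-1$ integers, which proves the first assertion. The second follows from this and~\eqref{eq:intro}. For the third, note that $f^\lambda(\xi,1)=0$ by~\eqref{eq:skew} if $k$ divides $|\lambda|$ and $\kappa\ne\emptyset$.
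\end{proof}

\begin{remark}
Equation~\eqref{eq:skew} can be read as a statement about all symmetric functions. Let $\varphi_k$ be the ring endomorphism that sends $h_i$ to $h_{i/k}$ if $k\mid i$ and to $0$ otherwise. Then $(\varphi_kG)(u_1,u_2,\dots)$ is the value of $G$ at all $k$-th roots of $u_1,u_2,\dots$, so~\eqref{eq:full} gives the known expansion (compare~\cite{LLT,HHL})
\[
\varphi_ks_\lambda=\sum_{B\in\BST(\lambda,k)}(-1)^{\height(B)}F_{\DES(B)}
\]
into fundamental quasisymmetric functions. By~\eqref{eq:skew} and linearity, every homogeneous symmetric function $G=\sum_Sc_SF_S$ of degree $kw$ satisfies
\[
\varphi_kG=\sum_{S\subseteq[kw-1]}c_S\,\xi^{\Sigma(S)}F_{\Phi_k(S)},
\]
where the functions on the right hand side have degree $w$.
\end{remark}

\section{Cyclic sieving}\label{sec:csp}

Let $\ZZ/N\ZZ$ act on a finite set $X$, and let $P$ be a polynomial. The action and $P$ exhibit the \defin{cyclic sieving phenomenon}~\cite{RSW} if, for every $k\mid N$ and every primitive $k$-th root of unity $\xi$, each group element of order $k$ has exactly $P(\xi)$ fixed points.

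Fix a skew shape $\lambda/\mu$ with $n\ge1$ cells, a divisor $N$ of $n$, and $m\ge1$. The major index of an $m$-tuple of tableaux is the sum of the major indices of its members. We say that an action on $\SYT(\lambda/\mu)^m$ \defin{respects} a statistic if it preserves the value of the statistic in each coordinate, and if each of the resulting level sets $X$ exhibits the cyclic sieving phenomenon with $\sum_{x\in X}q^{\maj(x)}$. By~\eqref{eq:skew}, no sieving action exists at all unless
\begin{equation}\label{eq:sign}
\epsilon_{\lambda/\mu,k}^{\,m}=1\qquad\text{for all $k\mid N$ with $\BST(\lambda/\mu,k)\ne\emptyset$.}
\end{equation}
This condition holds whenever $m$ is even.

\begin{theorem}\label{thm:csp}
Assume~\eqref{eq:sign}.
\begin{enumerate}[(i)]
\item There is an action of $\ZZ/N\ZZ$ on $\SYT(\lambda/\mu)^m$ that respects $\Phi_N(\DES(T))$.
\item There is an action of $\ZZ/N\ZZ$ on $\SYT(\lambda)^m$ (the case $\mu=\emptyset$) that respects $|\DES(T)|$ if and only if $\lambda$ is $k$-tame for all $k\mid N$. The action can then be chosen to respect the pair $(\Phi_N(\DES(T)),|\DES(T)|)$. For $N=n$, the condition holds if and only if $\lambda$ is a hook.
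\end{enumerate}
\end{theorem}

For $N=n$ the statistic in (i) is constant, and we recover the existence theorem of~\cite{APRU}. Like the proof given there, ours rests on the M\"obius inversion argument of P.~Alexandersson and N.~Amini~\cite{AA}. However, we need no estimates for the number of border strip tableaux, because Proposition~\ref{prop:relative} identifies the required numbers of orbits as cardinalities of sets.

\begin{proof}
We construct the actions in (i) and (ii) together. For $k\mid N$, let the \defin{profile} of $B\in\BST(\lambda/\mu,k)$ be $\Phi_{N/k}(\DES(B))$ in case (i), and $(\Phi_{N/k}(\DES(B)),\stat(B))$ in case (ii). For $k=1$ this is the statistic to be respected. Fix an $m$-tuple of profiles, let $X_k\subseteq\BST(\lambda/\mu,k)^m$ be the set of tuples having these profiles, and put $P_k(q)=\sum_{x\in X_k}q^{\maj(x)}$. It suffices to construct the action on $X_1$.

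Let $ej\mid N$ and let $\zeta$ be a primitive $j$-th root of unity. By~\eqref{eq:Phi} we have $\Phi_{N/e}=\Phi_{N/(ej)}\circ\Phi_j$. Applying Proposition~\ref{prop:relative} in each coordinate, and using~\eqref{eq:sign} to remove the signs, we obtain
\begin{equation}\label{eq:PX}
P_e(\zeta)=|X_{ej}|.
\end{equation}
For $e\mid N$, let $o_e$ be the number of $x\in X_e$ with $\maj(x)\equiv1\pmod{N/e}$. The sum of the primitive $j$-th roots of unity is the M\"obius function $\mob(j)$, so
\[
\frac Ne\,o_e=\sum_{\zeta^{N/e}=1}\zeta^{-1}P_e(\zeta)=\sum_{j\mid N/e}\mob(j)\,|X_{ej}|.
\]
M\"obius inversion turns this into
\[
|X_k|=\sum_{e\,:\;k\mid e\mid N}\frac Ne\,o_e\qquad\text{for all }k\mid N.
\]
By the case $k=1$, we can let $\ZZ/N\ZZ$ act on $X_1$ with $o_e$ orbits of size $N/e$ for each $e\mid N$. An element of order $k$ fixes the points of such an orbit if $k\mid e$, and none of them otherwise. It therefore has $|X_k|$ fixed points. By~\eqref{eq:PX}, this is $P_1(\xi)$ for every primitive $k$-th root of unity $\xi$.

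Conversely, suppose that an action on $\SYT(\lambda)^m$ respects $|\DES(T)|$. Let $k\mid N$ and let $\xi$ be a primitive $k$-th root of unity. The coefficients of $f^\lambda(\xi,t)^m$ count fixed points, so they are non-negative. Such a polynomial vanishes at $t=1$ only if it is zero. By Corollary~\ref{cor:tame}, $\lambda$ is $k$-tame.

Finally, a hook with $n$ cells has empty $n$-core, and hence empty $k$-core for all $k\mid n$. Any other partition $\lambda$ of $n$ is its own $n$-core and satisfies $\lambda_1+\ell(\lambda)\le n$, so it is not $n$-tame.
\end{proof}

\end{document}
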